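# A one-page proof of the Cheng–Mashreghi–Ross zero set theorem for $\ell^p_A$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Mashreghi and Ross characterized the zero sets of $\ell^p_A$, $1<p<\infty$, by the boundedness of a sequence of $p$-inner functions. They also showed that this sequence, when bounded, converges in norm to a $p$-inner function. We prove their whole theorem, multiplicities included, from long division of polynomials and one inequality for two complex numbers. The proof uses no duality, Pythagorean inequalities, difference quotients or normal families.

## 1. The theorem and what is new

Fix $1<p<\infty$. Let $\ell^p_A$ be the Banach space of functions $g(z)=\sum_{k\ge0}a_kz^k$ on the unit disk $\mathbb D$ with
$$\|g\|=\Big(\sum_{k\ge0}|a_k|^p\Big)^{1/p}<\infty .$$

A function *vanishes on* a sequence of points if it has a zero at each of them, of order at least the number of times the point occurs. Let $\mathscr R_W$ be the set of functions in $\ell^p_A$ that vanish on $W$. The sequence $W$ is a *zero set* if $\mathscr R_W\ne\{0\}$.

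A nonzero $J\in\ell^p_A$ is *$p$-inner* if it is Birkhoff–James orthogonal to its shifts, that is,
$$\|J+\beta z^kJ\|\ge\|J\|\qquad(\beta\in\mathbb C,\ k\ge1).$$
Let $[Sf]$ be the closed linear span of $zf,z^2f,\dots$, and let $\widehat f$ be the point of $[Sf]$ nearest to $f$. These are the definitions of [1].

**Theorem** (Cheng–Mashreghi–Ross [1, Theorem 2.2]). *Let $W=(w_1,w_2,\dots)$ be a sequence in $\mathbb D\setminus\{0\}$, with repetitions allowed. Put*
$$f_n(z)=\prod_{j=1}^n\Big(1-\frac z{w_j}\Big),\qquad J_n=f_n-\widehat{f_n}.$$
*Then:*

1. *each $J_n$ is $p$-inner;*
2. *$\|J_1\|\le\|J_2\|\le\cdots$;*
3. *$W$ is a zero set if and only if $\sup_n\|J_n\|<\infty$. In this case $J_n$ converges in norm to a $p$-inner function $J\in\mathscr R_W\setminus\{0\}$.*

Part 2 is what [1] calls "monotone increasing". Strict increase can fail; see Section 4.

### Earlier work

The Hilbert space prototype is due to Shapiro and Shields [5].

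The proof in [1] introduces a second extremal problem, whose solution $\Phi_n$ is the co-projection of the constant $1$ relative to the functions vanishing on $(w_1,\dots,w_n)$. It proves that $\Phi_n$ converges, using Pythagorean inequalities for Birkhoff–James orthogonality. It then transfers the result to $J_n$ through a nonlinear formula. A further argument with the duality map shows that the limit is $p$-inner.

In [2] the same authors treat reproducing kernel Hilbert spaces, again through difference quotients and auxiliary co-projections, and extend the criterion to a class of Banach spaces. Their monograph [3] gives an account of the subject.

Recently Abakumov, Chalendar and Poltoratski [4] gave a dual form of the criterion, with an exact formula for the extremal norm. They also record a short proof of division by $z-w$ in $\ell^p_A$, and the Montel–Fatou compactness principle for this space.

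### What is new

The contribution is a simpler proof of the full theorem. It rests on two observations.

* Long division of *polynomials* by $zf_n$ identifies $J_n$ as the element of least norm in an explicit convex set $A_n$. We never need to divide a general element of $\ell^p_A$ by $z-w$ with $w\neq0$.
* The sets $A_n$ decrease, so one midpoint estimate shows that $(J_n)$ is Cauchy whenever it is bounded. This gives sufficiency and norm convergence at once, without a second extremal problem.

The ingredients are classical. The midpoint argument is the one in F. Riesz's proof of the projection theorem [6]; compare [7] for convergence of nearest points in uniformly convex spaces. The lemma below is a soft form of Clarkson's uniform convexity theorem [8], proved by a standard scalar argument (compare [9]). Codimension arguments like Step 1 are familiar from the theory of invariant subspaces (compare [10]). No result of [1]–[10] is assumed.

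## 2. The proof

We use the following elementary facts.

* The space $\ell^p_A$ is complete, the polynomials are dense in it, and multiplication by $z$ is an isometry.
* For $w\in\mathbb D$ and $j\ge0$, the functional $g\mapsto g^{(j)}(w)$ is continuous, because $|a_k|\le\|g\|$ for every $k$.
* In a normed space, the sum of a closed subspace $M$ and a finite-dimensional subspace is closed. Indeed, it is the preimage of a finite-dimensional subspace of the quotient by $M$.

**Lemma.** *For each $\varepsilon>0$ there is $C_\varepsilon>0$ such that, for all $g,h\in\ell^p_A$,*
$$\|g-h\|^p\le\varepsilon\big(\|g\|^p+\|h\|^p\big)+C_\varepsilon\Big(\|g\|^p+\|h\|^p-2\Big\|\frac{g+h}2\Big\|^p\Big).$$

*Proof.* It suffices to prove this for complex numbers $a,b$ and then sum over the Taylor coefficients. By homogeneity, assume $|a|^p+|b|^p=1$. Since $|\cdot|^p$ is strictly convex on $\mathbb C$, the last bracket is nonnegative and vanishes only when $a=b$. On the compact set where $|a-b|^p\ge\varepsilon$, that bracket therefore has a positive lower bound, and a large $C_\varepsilon$ works. Off this set, the first term on the right suffices. ∎

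**Proof of the Theorem.** Consider the closed convex sets
$$A_n=\{g\in\ell^p_A:\ g(0)=1,\ g\text{ vanishes on }(w_1,\dots,w_n)\}.$$
Clearly $A_1\supseteq A_2\supseteq\cdots$.

**Step 1: $A_n=f_n+[Sf_n]$.** Every $u\in[Sf_n]$ vanishes on $(0,w_1,\dots,w_n)$. This gives the inclusion $\supseteq$.

For the converse, let $P_n$ be the space of polynomials of degree at most $n$. The subspace $P_n+[Sf_n]$ is closed. It contains every polynomial, by long division by $zf_n$, so it is all of $\ell^p_A$. Write a given $g\in A_n$ as $g=r+u$ with $r\in P_n$ and $u\in[Sf_n]$. Then $r(0)=1$ and $r$ vanishes on $(w_1,\dots,w_n)$. Since $\deg r\le n$, this forces $r=f_n$.

By the definition of $\widehat{f_n}$, it follows that *$J_n$ has least norm in $A_n$.*

**Step 2: three comparisons.** For $k\ge1$ and $\beta\in\mathbb C$, the function $(1+\beta z^k)J_n$ lies in $A_n$. Hence
$$\|J_n+\beta z^kJ_n\|\ge\|J_n\|.\tag{$*$}$$
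As $J_n(0)=1$, this proves part 1.

Next, $J_{n+1}\in A_n$, which proves part 2.

Finally, suppose $0\ne g\in\mathscr R_W$, and let $a_mz^m$ be its first nonzero Taylor term. No $w_j$ is $0$, so $g/(a_mz^m)$ lies in every $A_n$. Hence $\sup_n\|J_n\|\le\|g\|/|a_m|<\infty$.

**Step 3: boundedness implies convergence.** Suppose $L=\sup_n\|J_n\|^p<\infty$. By part 2, $\|J_n\|^p\to L$. For $n\ge m$, the midpoint $(J_m+J_n)/2$ lies in $A_m$, so its norm is at least $\|J_m\|$. The Lemma gives
$$\|J_n-J_m\|^p\le2\varepsilon L+C_\varepsilon\big(L-\|J_m\|^p\big).$$
Taking $\varepsilon$ small and then $m$ large shows that $(J_n)$ is Cauchy.

Its limit $J$ lies in every $A_m$, since these sets are closed and decreasing. Thus $J(0)=1$ and $J\in\mathscr R_W$, so $W$ is a zero set. Letting $n\to\infty$ in $(*)$ shows that $J$ is $p$-inner. ∎

**Remark.** The statement of the Theorem presupposes that $\widehat f$ exists and is unique. This also follows from the Lemma. Let $d$ be the infimum of $\|g\|^p$ over the closed convex set $f+[Sf]$. For any minimizing sequence $(g_n)$, the Lemma gives
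$$\limsup_{m,n\to\infty}\|g_n-g_m\|^p\le2\varepsilon d\qquad\text{for every }\varepsilon>0.$$
So every minimizing sequence converges, which gives existence. Applying this to a sequence that alternates between two minimizers gives uniqueness.

## 3. Comparison with earlier arguments

The table shows what replaces each part of the original proof. The numbering is that of the arXiv version of [1].

| Task | In [1] | Here |
|---|---|---|
| $J_n$ has least norm in $A_n$ | Difference quotients, bounded by Riesz–Thorin and applied $n$ times (Propositions 3.8, 6.3) | Long division of polynomials |
| Geometric input | Pythagorean inequalities, quoted from earlier work, with separate cases $p\le2$ and $p\ge2$ (Theorem 4.8) | One scalar inequality, proved above for all $p$ |
| Monotonicity and the criterion | A second extremal problem, solved by differentiation, and inversion of a nonlinear norm identity (Proposition 6.6, Section 7) | $A_{n+1}\subseteq A_n$, one test function, and Step 3 |
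| Norm convergence | Convergence of nested metric projections (Lemma 4.9), transferred from $\Phi_n$ to $J_n$ | The same Step 3 |
| The limit is $p$-inner | James's orthogonality criterion and continuity of the duality map (Section 7) | Let $n\to\infty$ in $(*)$ |

A shorter proof than that of [1] can also be assembled from the tools recorded in [4]. Their division lemma, iterated and followed by polynomial approximation, gives Step 1. Montel's theorem and Fatou's lemma then give a subsequential limit in $\bigcap_n A_n$.

That route proves the criterion, but the convergence assertion takes three more steps. One shows that the limit is the unique minimizer in $\bigcap_nA_n$, upgrades to norm convergence by the Radon–Riesz property, and passes from subsequences to the whole sequence. Step 3 replaces the compactness argument and these three steps by one estimate. The Lemma behind that estimate also supplies the nearest points needed to state the theorem.

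These comparisons concern the arguments just described. I have not checked them against the text of the monograph [3] or the Banach space sections of [2].

## 4. Two complements

Nothing in this section is needed for the Theorem.

### Other spaces

Since the proof avoids difference quotients, it needs few hypotheses. In the next statement, $J_n$ and "inner" are defined as before, using the norm of $X$.

**Proposition A.** *Let $X$ be a uniformly convex Banach space of analytic functions on a domain $\Omega\ni0$. Assume that the polynomials form a dense subspace, that multiplication by $z$ is bounded, and that all functionals $g\mapsto g^{(j)}(w)$, $w\in\Omega$, are continuous. Let $W$ be a sequence in $\Omega\setminus\{0\}$.*

*Then the $J_n$ are inner and their norms are nondecreasing. The norms are bounded if and only if some $g\in X$ with $g(0)\ne0$ vanishes on $W$. In that case $J_n$ converges in norm to an inner function $J$ that vanishes on $W$ and has $J(0)=1$.*

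*Proof.* Steps 1 and 2 apply unchanged, with $g/g(0)$ as the test function. In Step 3, let $M=\sup_n\|J_n\|\in(0,\infty)$. For $n\ge m$, the vectors $J_m/M$ and $J_n/M$ lie in the unit ball. Their midpoint has norm at least $\|J_m\|/M$, which tends to $1$. By the definition of uniform convexity, $(J_n)$ is Cauchy. The rest of Step 3 is unchanged. ∎

Suppose also that $g/z\in X$ whenever $g\in X$ and $g(0)=0$. Then the condition in Proposition A says exactly that $W$ is a zero set for $X$. Division is thus needed only at the origin, whereas the Hilbert space theorem in [2, Section 4] assumes it at every point of $\Omega$.

### The monotonicity need not be strict

That $p$-inner functions can have extra zeros is known from work of Cheng and Dragas [11]. The following explicit example shows that part 2 cannot be strengthened to strict inequalities.

**Proposition B.** *For each $1<p<2$ there are $N\ge2$ and distinct points $w_1,\dots,w_N\in\mathbb D\setminus\{0\}$ such that $J_{N-1}=J_N$.*

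*Proof.* Let $q=p/(p-1)>2$, so that $(p-1)(q-1)=1$. Choose $N$ with $Nq<1+(N-1)^{q-1}$. For $0<r<1$, put
$$K=\Big(\sum_{j=1}^{N-1}r^{pj}\Big)^{q-1},\qquad\delta=\frac{1-r^{Nq}}{1+K}.$$
As $r\to1$, the ratio $\delta/(1-r)$ tends to $Nq/(1+(N-1)^{q-1})<1$. Fix $r$ with $\delta<1-r$, and set
$$w_j=re^{2\pi ij/N}\quad(1\le j<N),\qquad w_N=\frac r{1-\delta}\in\mathbb D.$$
With $\zeta=z/r$, we have $f_N=(1+\zeta+\dots+\zeta^{N-1})(1-(1-\delta)\zeta)$. Define
$$G=\frac{f_N}{1-r^{Nq}\zeta^N}=1+\delta\,\frac{\zeta+\dots+\zeta^{N-1}-K\zeta^N}{1-r^{Nq}\zeta^N}.$$
This function is analytic for $|z|<r^{1-q}$, and $r^{1-q}>1$, so $G\in A_N$. Its Taylor coefficients in $z$ satisfy
$$a_k=\delta r^{-k}\ \ (1\le k<N),\qquad a_N=-\delta Kr^{-N},\qquad a_{k+N}=r^{N(q-1)}a_k\ \ (k\ge1).$$

Put $b_k=|a_k|^{p-2}a_k$ for $k\ge1$. The sequence $b_kr^{-k}$ has period $N$, and its sum over a period is
$$\delta^{p-1}\Big(\sum_{k=1}^{N-1}r^{-pk}-K^{p-1}r^{-pN}\Big)=0.$$
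By finite Fourier expansion, $b_k=\sum_{j=1}^{N-1}c_jw_j^k$ for some constants $c_j$. Hence, for every $g=1+\sum_{k\ge1}g_kz^k\in A_{N-1}$,
$$\sum_{k\ge1}b_kg_k=\sum_{j=1}^{N-1}c_j\big(g(w_j)-1\big)=-\sum_{j=1}^{N-1}c_j .$$
This value does not depend on $g$. Taking $g=G$ shows that it equals $\|G-1\|^p$. Hölder's inequality now gives
$$\|G-1\|^p\le\|G-1\|^{p-1}\|g-1\|.$$
Since $\|g\|^p=1+\|g-1\|^p$, the function $G$ has least norm in $A_{N-1}$, and therefore also in $A_N$. By uniqueness of the minimizer, $J_{N-1}=G=J_N$. ∎
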